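\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pb}{\mathbf p}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Discriminant of the Jenkins--Strebel differential,\\[2pt]
Hodge and Prym classes and combinatorial model of $\M_{g,n}$}\\[8pt]
Claude. Autonomous unpublished manuscript\\[12pt]
{\bf Abstract}
\end{center}

We give a short proof of the formulas of Bertola and Korotkin which express the
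Hodge and Prym classes through $\psi$-classes, Witten's cycle $W_5$ and
Kontsevich's boundary $W_{1,1}$ of the combinatorial model of $\M_{g,n}$. In place
of tau functions we use the discriminant of the Jenkins--Strebel differential, a
section of a line bundle of class $6\kappa_1$. Since the periods are real, the
phase of its square is continuous across the facets of the model. This phase winds
once around $W_5$ and once around $W_{1,1}$; both statements come from one
elementary computation with a triangle in the plane. The two formulas then follow
from the Grothendieck--Riemann--Roch theorem.

\tableofcontents

\section{Introduction}

Strebel's theorem \cite{St} attaches a metric ribbon graph to a Riemann surface with
$n\geq1$ marked points and a vector of perimeters $\pb\in\R_+^n$. The resulting cell
decomposition of $\M_{g,n}$ has a compactification $\Mbar_{g,n}[\pb]$, used by
Kontsevich in his proof of Witten's conjecture \cite{Ko}. It carries two natural
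cycles of real co-dimension 2: Witten's cycle $W_5$, made of graphs with a
five-valent vertex, and Kontsevich's boundary $W_{1,1}$, made of graphs on nodal
curves. They are related to the first kappa class by
\begin{equation}\label{kappa}
12\kappa_1=W_5+W_{1,1}\,.
\end{equation}

The first result of this kind is due to Penner \cite{Pe}, who worked with the
Weil--Petersson form on the open moduli space. Arbarello and Cornalba \cite{AC}
obtained (\ref{kappa}) for $n>1$ from Kontsevich's matrix integral and a theorem of
Di Francesco, Itzykson and Zuber. Igusa \cite{Ig} treated all Witten cycles on the
open moduli space, by cocycles of cyclically ordered sets and Morse theory. Mondello
\cite{Mo} treated them with boundary terms; he adds a face to the graph, constructs
a retraction which shrinks it, and integrates Kontsevich's forms over the fibers.

Bertola and Korotkin \cite{BK} expressed the Hodge class $\lambda$ and the Prym class
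$\lambda_P$ through the same two cycles. They construct two tau functions, continue
their phases across the facets, and compute the monodromies around $W_5$ and
$W_{1,1}$. The computation rests on variational formulas, on plumbing asymptotics,
and on a separate study \cite{BK1} of two families of Boutroux curves.

\subsection{Summary of results}

Our goal is a short proof of the main theorem of \cite{BK}.

\medskip\noindent{\bf Theorem [Thm.~\ref{main}].} {\it For $n\geq 1$ and $2g-2+n>0$,}
\[
\lambda+\frac1{12}\sum_{i=1}^n\psi_i=\frac1{144}W_5+\frac{13}{144}W_{1,1}\,,\qquad
\lambda_P+\frac1{12}\sum_{i=1}^n\psi_i=\frac{13}{144}W_5+\frac{25}{144}W_{1,1}\,.
\]

We prove this over the whole space of perimeters, and also on $\Mbar_{g,n}[\pb]$ for
each $\pb$ at which the cells of the two cycles are as described in \cite{BK}. At
the remaining, exceptional, values of $\pb$ the cycles must be defined by
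restriction from the whole family (Remark~\ref{resonant}).

\paragraph{Discriminant.} Let $Q$ be the Jenkins--Strebel differential, and let
$\Delta$ be the product of the derivatives of $Q$ at its zeros. This is a section of
a line bundle of class $2\cdot3\,\kappa_1$, because $Q$ is a 2-differential and its
derivative at a zero is a 3-differential. When two zeros collide, $\Delta^2$ is
proportional to the square of the period between them, which is positive. Hence
$\Phi=\Delta^2/|\Delta|^2$ is continuous outside $W_5$ and $W_{1,1}$.

\paragraph{Triangles.} Near either cycle the short periods are, up to a factor close
to 1, integrals of $(y-y_0)^{1/2}[(y-y_1)(y-y_2)]^{\pm1/2}dy$ along the sides of the
triangle $y_0y_1y_2$. Their reality prevents the triangle from becoming flat. The
rotation of its sides across a cell is therefore determined by what happens at the
two facets. This gives the winding numbers of $\Phi$, and hence (\ref{kappa}).

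\paragraph{Relation to earlier work.} The plan of following the phase of a section
through the facets and around the two cycles is that of \cite{BK}. The
discriminants of the two local models, the continuity of their phases and the values
of their increments are found in \cite{BK1}; we prove what we need of this
directly. The norm which defines $\Delta$ is a case of Deligne's pairing \cite{De},
and the divisor of quadratic differentials with a double zero is a well-studied
object \cite{KZ,CMS}. Igusa's cocycle \cite{Ig} is also a sum of contributions of the
vertices. What we add is the use of the global discriminant in place of the tau
functions, and the uniform computation of Section~\ref{triangles}.

No result of \cite{Pe,AC,Ig,Mo,BK,BK1} enters the proof. We use the construction of
the combinatorial model, standard properties of Chern classes, and the
Grothendieck--Riemann--Roch theorem. Thus Mumford's relation is an ingredient here,
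while its combinatorial form is a consequence in \cite{BK}.

\paragraph{Organization of the paper.} Section~\ref{model} fixes the definitions of
the cycles and of their orientations. Section~\ref{discr} introduces $\Delta$ and
$\Phi$. Section~\ref{triangles} contains the computation with triangles. In
Section~\ref{classes} we find the monodromy of $\Phi$ and deduce the theorem.

\section{Combinatorial model and its cycles of co-dimension 2}\label{model}

Moduli spaces are regarded as orbifolds, local computations are made in orbifold
charts, and (co)homology has rational coefficients. Let $\pi$ be the projection of
the universal curve over $\Mbar_{g,n}$, $\omega$ its dualizing sheaf, $D$ the sum of
the marked sections and $K=\omega(D)$. We write
\[
\kappa_1=\pi_*\big(c_1(K)^2\big),\qquad \lambda=c_1(\pi_*\omega),\qquad
\psi=\sum_{i=1}^n\psi_i ,
\]
and denote by $\delta$ the class of the Deligne--Mumford boundary.

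\subsection{Jenkins--Strebel differentials}

We recall the two facts on which the model is built.
\begin{enumerate}
\item (\cite[\S23]{St}, \cite[\S3]{Zv}.) For a stable pointed curve $C$ and
$\pb\in\R_+^n$ there is a unique $Q\in H^0(C,K^2)$ with the following properties. It
has at most simple poles at the nodes and vanishes on components without marked
points. The other components contain a graph $\Gamma$ of horizontal trajectories,
with vertices at the zeros and the nodes, whose complement consists of half-infinite
cylinders of circumferences $p_i$ around the marked points. The differential $Q$
depends continuously on $(C,\pb)$.
\item (\cite{Ko,Lo}, \cite[\S4]{Zv}.) The map $(C,\pb)\mapsto\Gamma$ identifies the
complex of stable metric ribbon graphs with a quotient of $\Mbar_{g,n}\times\R_+^n$.
In this quotient a maximal connected union of unmarked components is remembered only
by its genus and its points of attachment.
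\end{enumerate}
A zero of order $k$ is a vertex of valence $k+2$, and the lengths of the edges are
coordinates on the cells. On the canonical cover $v^2=Q$ the form $\im v$ is the
differential of a signed distance to $\Gamma$. Therefore:
\begin{itemize}
\item[(R)] {\it The integral of $\sqrt Q$ is real along any path between two zeros, and
along any closed curve on which $\sqrt Q$ is single-valued.}
\end{itemize}

Let $\M^\circ\subset\Mbar_{g,n}$ be the open set of curves which have at most one node
and a marked point on each component. By the second fact, $X=\M^\circ\times\R_+^n$ is an
open union of cells. Put $m=6g-6+2n$. The complement of $\M^\circ$ in the slice
$\Mbar_{g,n}[\pb]$ has dimension at most $m-4$. Indeed, two nodes cost four real
parameters, and one node with an unmarked component of genus $h\geq1$ costs $6h-2$.
The exact sequence of the pair and Poincar\'e duality give
\begin{equation}\label{pic}
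H_{m-2}(\Mbar_{g,n}[\pb])\simeq H^{BM}_{m-2}(\M^\circ)\simeq H^2(\M^\circ)\simeq H^2(X).
\end{equation}
Relations between Chern classes and combinatorial cycles, written in \cite{BK} as
relations in ${\rm Pic}(\Mbar_{g,n}[\pb],\QQ)$, are equalities in this group. A class
$c$ on $\Mbar_{g,n}$ enters through its restriction to $\M^\circ$, or equivalently through
the push-forward of $c\cap[\Mbar_{g,n}]$, as in \cite{AC}.

\subsection{Cycles $W_5$ and $W_{1,1}$}

Let $Z\subset X$ be the closed set where $C$ is nodal or $Q$ has a zero of order at
least 3. Counting edges shows that the cells of $Z$ have co-dimension at least 2, and
that those of co-dimension 2 are of two types:
\begin{itemize}
\item[$(5)$] $C$ is smooth, $Q$ has one triple zero, and its other zeros are simple;
\item[$(1,1)$] $C$ is nodal, $Q$ has a simple pole on each branch of the node, and its
zeros are simple.
\end{itemize}
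The sums of the cells of these two types, oriented as below, are $W_5$ and $W_{1,1}$.

The perimeters are independent linear functions on a cell, unless the faces of some
component of $\Gamma$ can be given signs so that every edge separates opposite signs.
This is impossible for a component with a vertex of odd valence. Hence cells of the
two types are transverse to all slices $\M^\circ\times\{\pb\}$.

We call $\pb$ {\it regular} if all other cells of $Z$ meet this slice in co-dimension
at least 3, as is assumed in the description of the model in \cite{BK}. By the
preceding paragraph, $\pb$ is regular whenever no signed sum $\sum_{i\in I}\pm p_i$
with $I\ne\emptyset$ vanishes.

\subsection{Positive loops}\label{loops}

Graphs near a cell of either type are obtained by inserting short edges. For type
$(5)$, the five-valent vertex can be replaced by five different trivalent trees with
two inner edges. For type $(1,1)$, the short edges form a circle around the neck,
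with one long edge attached on each side. This circle has two edges, or one edge on
the facet where the two vertices merge.

In either case an adjacent trivalent graph has two short edges $e_1,e_2$, of lengths
$\ell_1,\ell_2$. Let $\gamma_j$ be the cycle over $e_j$ on the canonical cover,
oriented so that $\oint_{\gamma_j}v>0$. Number the edges so that
\begin{equation}\label{orient}
\gamma_1\circ\gamma_2>0 .
\end{equation}
The cell is co-oriented by $d\ell_1\wedge d\ell_2$. This is the convention of
\cite[\S2.2]{BK}, which comes from Kontsevich's symplectic form.

A {\it positive arc} is a path $\ell_1+\ell_2={\rm const}$, with a small constant,
running from the facet $\ell_2=0$ to the facet $\ell_1=0$. In a slice, the long edges
are adjusted to keep $\pb$ fixed.

At a common vertex take a coordinate $w$ on the cover with $v=d(w^3)$. If $e_1$
follows $e_2$ counterclockwise, then $\gamma_2$ and $\gamma_1$ cross $w=0$ in the
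directions $1$ and $e^{4\pi i/3}$, and so (\ref{orient}) holds. This rule shows that
after a Whitehead move on $e_1$ the old $e_2$ becomes the first edge. The positive
arcs therefore follow one another. A positive loop around a cell of type $(5)$
consists of five of them (the pentagon move). A positive loop around a cell of type
$(1,1)$ consists of one, whose ends are identified (the combinatorial Dehn twist).

\section{Discriminant and the $\kappa_1$ circle bundle}\label{discr}

Let $E$ be the complex orbifold of pairs $(C,Q)$, where $C\in\M^\circ$ and
$Q\in H^0(C,K^2)$ has a pole of order exactly two at each marked point. Such a $Q$
vanishes on no component of $C$. Hence its zero divisor $S$, in the universal curve
over $E$, is finite and flat over $E$. It does not meet $D$.

Near $S$ choose a generator $\nu$ of $K=\omega$ and write $Q=f\nu^2$. Let $\partial$ be
the vertical vector field dual to $\nu$. Then $(\partial f)\nu^3|_S$ does not depend
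on $\nu$, so it is a section of $K^3|_S$.

Recall that a line bundle $L$ on $S$ has a norm
${\rm Nm}\,L=\det\pi_*L\otimes(\det\pi_*\mathcal O_S)^{-1}$, whose first Chern class is
$\pi_*(c_1(L)\cap[S])$. The norm of a section of $L$ is the determinant of
multiplication by it, that is, the product of its values over a fiber of $S$ (see
\cite{De} or \cite[Ch.~XIII]{ACG}).

\begin{definition}\rm
The {\it discriminant} $\Delta$ is the norm of $(\partial f)\nu^3|_S$. It is a section
of $N={\rm Nm}(K^3|_S)$. We pull back $\Delta$ and $N$ to $X$ by the continuous map
$X\to E$ given by the Jenkins--Strebel differential.
\end{definition}

Since $S$ is a divisor of $K^2$,
\begin{equation}\label{six}
c_1(N)=\pi_*\big(2c_1(K)\cdot 3c_1(K)\big)=6\kappa_1 .
\end{equation}

Near a given point of $X$, $\Delta$ is a product of factors, one for each zero of $Q$
at that point. Write $\doteq$ for equality up to a continuous non-vanishing factor in
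a local trivialization. A zero at a smooth point of the curve, which splits nearby
into zeros $y_i$ in a local coordinate $y$, contributes a factor
$\doteq\prod_{i<j}(y_i-y_j)^2$. In particular $\Delta\neq0$ on the top-dimensional
cells, whose union is dense.

\begin{proposition}\label{wall}
The phase $\Phi=\Delta^2/|\Delta|^2$ extends continuously to $X\setminus Z$, as a
section of the circle bundle of $N^2$.
\end{proposition}

\noindent{\bf Proof.} Outside $Z$ the curve is smooth and the zeros are simple or
double. Near a double zero write $Q=h(y)(y-a)(y-b)\,dy^2$, where $h$ does not vanish.
The corresponding factor of $\Delta^2$ is $\doteq(b-a)^4$. For $a\ne b$, integration
along the segment gives
\[
\Big(\int_a^b\sqrt Q\Big)^2=-(b-a)^4
\Big(\int_0^1\sqrt{s(1-s)\,h\big(a+s(b-a)\big)}\;ds\Big)^2 .
\]
The last factor is continuous and non-zero, also at $a=b$. The left side is positive
by (R). Hence the phase of $(b-a)^4$ extends continuously to $a=b$. \QED

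\section{Triangles with real periods}\label{triangles}

Fix $\e=\pm1$ and a small $\eta>0$. Let $y_0,y_1,y_2$ be points of a disk
$U\subset\mathbb C$, and let $k$ be holomorphic on $U$ with $|k-1|\le\eta$. Put
\begin{equation}\label{form}
\varpi=k(y)\,(y-y_0)^{1/2}\big[(y-y_1)(y-y_2)\big]^{\e/2}dy,\qquad
u_j=y_j-y_0,\qquad r=\frac{u_1}{u_2}\,.
\end{equation}
We call these data a {\it real triangle} if the three points are distinct and
$\varpi$ has a real integral along each side which does not contain the third vertex.

\begin{lemma}\label{flat}
The vertices of a real triangle are not collinear, and the integrals of $\varpi$
along its three sides are non-zero.
\end{lemma}

\noindent{\bf Proof.} If the vertices were collinear, $\varpi/k$ would have constant
arguments on two consecutive segments, differing by an odd multiple of $\pi/2$. As
$k$ is close to 1, the two integrals could not both be real.

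Along a side, the two factors of (\ref{form}) belonging to its ends have constant
argument. The argument of the factor belonging to the opposite vertex varies by less
than $\pi/2$. So the integrand stays in an open half-plane, and the integral is not
zero. \QED

Now let the data depend continuously on $\sigma\in[0,1]$. Denote by $\var$ the
increment over $[\sigma_0,1-\sigma_0]$. The sign $\approx$ means equality up to an
error $O(\eta)+o(1)$, where $o(1)$ tends to zero as the ends of the interval are
approached. Put
\[
\alpha=\frac{\pi}{3+\e}\,,\qquad \theta=-\frac{\e\,\alpha}{3+2\e}\,.
\]
Thus $(\alpha,\theta)=(\pi/4,-\pi/20)$ for $\e=1$, and
$(\alpha,\theta)=(\pi/2,\pi/2)$ for $\e=-1$.

\begin{lemma}\label{rotation}
Suppose that the triangle is real for $0<\sigma<1$, that $u_2=0\ne u_1$ at $\sigma=0$,
and that $u_1=0\neq u_2$ at $\sigma=1$.
\begin{enumerate}
\item The integrals $z_j=\int_{y_0}^{y_j}\varpi$, $j=1,2$, taken with one branch of
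$\varpi$ inside the triangle, have opposite signs.
\item If $\im r>0$, then
\[
\var\arg u_1\approx\var\arg u_2\approx\theta,\qquad
\var\arg(u_1-u_2)\approx\theta+\alpha .
\]
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} By Lemma~\ref{flat}, $r$ is never real, and $z_1$, $z_2$,
$z_1-z_2$ are real and non-zero. The substitution $y=y_0+su_j$ gives
\begin{equation}\label{z}
z_j=u_j^{3/2}(u_1u_2)^{\e/2}F_j\,,\qquad \frac{z_1}{z_2}=r^{3/2}\,\frac{F_1}{F_2}\,,
\end{equation}
where
\[
F_1=\int_0^1 s^{1/2}(1-s)^{\e/2}(1-sr)^{\e/2}\,k\,ds,\qquad
F_2=\int_0^1 s^{1/2}(1-s)^{\e/2}(1-s/r)^{\e/2}\,k\,ds .
\]
Here $r^{3/2}$ and the powers under the integrals are principal values.

Write $1-s/r=(-1/r)(s-r)$ and let $r\to0$. For $\e=-1$ we may pass to the limit
because the functions $|s-r|^{-1/2}$ are uniformly integrable. The case $r\to\infty$
is symmetric. With positive constants $c,c'$ depending only on $\e$, we obtain
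\begin{equation}\label{ends}
\begin{array}{lll}
F_1\approx c, & F_2/(-1/r)^{\e/2}\approx c' & \text{ as }\sigma\to1,\\[2pt]
F_2\approx c, & F_1/(-r)^{\e/2}\approx c' & \text{ as }\sigma\to0 .
\end{array}
\end{equation}
Hence $|z_1/z_2|$ goes from $\infty$ to $0$. The real number $z_1/z_2$ is never $0$ or
$1$, so it is negative. This proves the first statement.

Let $\varphi=\arg r\in(0,\pi)$. At either end, (\ref{ends}) gives
$\arg(F_1/F_2)\approx-\frac\e2(\pi-\varphi)$. Since $z_1/z_2<0$,
\[
\tfrac32\varphi-\tfrac\e2(\pi-\varphi)\approx\pi \pmod{2\pi}.
\]
The left side lies between $-\pi/2$ and $3\pi/2$, so it is $\approx\pi$. Thus
$\varphi\approx\pi-\alpha$ at both ends, and $\var\arg u_1\approx\var\arg u_2$.

The integrand of $F_1$ lies in a sector of opening $\pi/2+O(\eta)$ containing the
positive real axis, and so does $F_1$. By (\ref{ends}) the argument of $F_1$ goes from
$\approx-\e\alpha/2$ to $\approx0$. Since $\arg z_1$ is constant, (\ref{z}) gives
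\[
\big(\tfrac32+\e\big)\var\arg u_1+\tfrac12\e\alpha\approx0,
\]
that is, $\var\arg u_1\approx\theta$.

Finally, $u_1-u_2=u_2(r-1)$. The point $r-1$ stays in the upper half-plane, and its
argument goes from $\approx\pi-\alpha$ to $\approx\pi$. \QED

\section{Hodge and Prym classes in the combinatorial model}\label{classes}

\subsection{Local form of $Q$ near $W_5$ and $W_{1,1}$}\label{local}

Fix a point of a cell of type $(5)$ or $(1,1)$. We attach data (\ref{form}) to the
nearby points of $X$ with smooth $C$. In both cases $|k-1|\le\eta$ is achieved by
taking first the disk $U$, and then the neighbourhood in $X$, small enough.

\paragraph{Type $(5)$, $\e=1$.} Choose a coordinate $y$ in which
$Q=(y^3+\cdots)\,dy^2$ at the given point. At nearby points
\[
Q=k^2(y-y_0)(y-y_1)(y-y_2)\,dy^2=\varpi^2,
\]
with $k$ close to 1. If the three zeros are distinct, they form a real triangle by
(R). Moreover,
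\begin{equation}\label{D5}
\Delta\doteq\big[u_1u_2(u_1-u_2)\big]^2 .
\end{equation}

\paragraph{Type $(1,1)$, $\e=-1$.} Near the node the universal curve is $xx'=t$, where
$t=0$ is the equation of the boundary. Write $Q=f\,(dx/x)^2$. At the given point, $f$
has a simple zero on each branch. So the local algebra of the fiber of $S$ at the
node has the basis $1,x$. By Nakayama's lemma $1$ and $x$ generate $\mathcal O_S$ over
$\mathcal O_E$ there, and hence
\[
x'+\beta x-y_0=f\cdot h_1
\]
for holomorphic functions $\beta,y_0$ on $E$ and $h_1$ on the universal curve.
Restriction to the two branches shows that $h_1$ and $\beta$ are units. After
rescaling $x$ and $x'$, which multiplies $t$ by a unit, we have
\[
f=h\cdot(x+x'-y_0),\qquad h=1\text{ at the node}.
\]

For $t\ne0$, the function $y=x+x'$ presents the neck as a double cover of a disk $U$,
branched at $y_{1,2}=\pm2\sqrt t$. The two zeros of $Q$ in the neck lie over $y_0$.
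From $dy=(x-x')\,dx/x$ and $(x-x')^2=y^2-4t$ we get
\[
Q=h\,\frac{(y-y_0)\,dy^2}{(y-y_1)(y-y_2)}\,.
\]
At the two zeros, $\partial y=x-x'=\pm\sqrt{y_0^2-4t}$. Therefore
\begin{equation}\label{D11}
\Delta\doteq u_1u_2,\qquad t\doteq(u_1-u_2)^2 .
\end{equation}

Let $k(y)$ be the mean of the values of $\sqrt h$ at the two points over $y$. Suppose
that $y_0,y_1,y_2$ are distinct, and take a side which does not contain the third
vertex. Its preimage is an arc between the two zeros if the side is $[y_0,y_j]$. If
the side is $[y_1,y_2]$, its preimage is a closed curve on which
$\sqrt Q=\sqrt h\,\sqrt{y-y_0}\;dx/x$ is single-valued. The involution
$x\leftrightarrow x'$ reverses this path and changes the sign of $dx/x$. So the
contributions of the two halves add up, and the integral of $\sqrt Q$ along the
preimage is twice the integral of $\varpi$ along the side. By (R) the triangle is
real.

\subsection{Monodromy of $\Phi$ around $W_5$ and $W_{1,1}$}

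\begin{proposition}\label{winding}
The winding number of $\Phi$ along a positive loop around a cell of type $(5)$ or
$(1,1)$ equals $1$. For type $(1,1)$, the winding number of $t$ also equals $1$.
\end{proposition}

\noindent{\bf Proof.} Take the loop so small that Section~\ref{local} applies and the
short edges lie in the disk, respectively in the neck. Parametrize one positive arc
by $\sigma\in[0,1]$. As $\ell_j\to0$, the edge $e_j$ shrinks to a double zero of $Q$.

For type $(5)$, let $y_0$ be the common end of the two edges and $y_j$ the other end
of $e_j$. For type $(1,1)$, a double zero appears when $y_0$ meets a branch point;
let $y_j$ be the branch point which it meets as $\ell_j\to0$.

When $\ell_j$ is close to $0$, the edge $e_j$ and the preimage of the segment
$[y_0,y_j]$ are simple arcs with the same ends, in a small disk containing no other
zero. Hence they are isotopic. They remain isotopic for all $0<\sigma<1$, because the
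triangle never becomes flat (Lemma~\ref{flat}). For type $(1,1)$ this also shows that
$y_1\neq y_2$, since $e_1\cup e_2$ goes around the neck. Thus Lemma~\ref{rotation}
applies, and $\gamma_j$ is homologous to the cycle over $[y_0,y_j]$.

The cycles over the two sides meet only over $y_0$, where $(y-y_0)^{1/2}$ is a
coordinate on the canonical cover. They are oriented to have positive periods, while
$z_1$ and $z_2$ have opposite signs. So they cross each such point in the directions
$\pm u_1^{1/2}$ and $\mp u_2^{1/2}$. The local intersection number is the sign of
$\im(-r^{-1/2})$, which is the sign of $\im r$. Condition (\ref{orient}) therefore
says that $\im r>0$.

For type $(5)$, formula (\ref{D5}) and Lemma~\ref{rotation} show that each of the five
arcs contributes to the increment of $\arg\Phi$ the amount
\[
\approx4(3\theta+\alpha)=4\Big(-\frac{3\pi}{20}+\frac\pi4\Big)=\frac{2\pi}5\,.
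\]
For type $(1,1)$ there is a single arc, and (\ref{D11}) gives
\[
\var\arg\Phi\approx4\theta=2\pi,\qquad \var\arg t\approx2(\theta+\alpha)=2\pi .
\]
We have omitted the factors hidden in $\doteq$, which do not wind along a small loop.
The pieces of the loop next to the facets contribute arbitrarily little, because
$\Phi$ and $t/|t|$ are continuous there. Each winding number is thus an integer within
$O(\eta)$ of $1$. \QED

\begin{corollary}\label{kd}
On $X$, and on $\Mbar_{g,n}[\pb]$ for every regular $\pb$,
\[
12\kappa_1=W_5+W_{1,1}\,,\qquad \delta=W_{1,1}\,.
\]
\end{corollary}

\noindent{\bf Proof.} Suppose that a circle bundle on an oriented orbifold has a
continuous section outside a closed union $Z$ of cells of co-dimension at least 2. Its
first Chern class is then dual to a cycle supported on $Z$. The coefficient of a cell
of co-dimension 2 in this cycle is the winding number of the section around it.

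Apply this, on $X$ or on a regular slice, to the section $\Phi$ of the circle bundle
of $N^2$ and to the phase of the section of $\mathcal O(\delta)$ given locally by $t$.
The result follows from (\ref{six}) and Propositions~\ref{wall} and~\ref{winding}.
For a slice, (\ref{pic}) carries it to $\Mbar_{g,n}[\pb]$. \QED

\subsection{Hodge and Prym classes through $W_5$ and $W_{1,1}$}

The canonical cover $\widehat C=\{v^2=Q\}$ lies in the total space of $K$, and may be
singular. The fiber of the Prym bundle $\Lambda_P$ is the anti-invariant part of
$H^0(\widehat C,\omega_{\widehat C})$, and $\lambda_P=c_1(\Lambda_P)$. The direct image of
$\mathcal O_{\widehat C}$ on $C$ is $\mathcal O\oplus K^{-1}$. By duality, the direct image
of $\omega_{\widehat C}$ is $\omega\oplus(\omega\otimes K)$, with the second summand
anti-invariant. Hence
\[
\Lambda_P\simeq\pi_*(\omega\otimes K)=\pi_*\big(\omega^2(D)\big),
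\]
the isomorphism being multiplication by $v$. This is the bundle $\Lambda_2^{(n)}$ of
\cite{BK}.

\begin{theorem}\label{main}
Let $n\geq1$ and $2g-2+n>0$. The relations
\begin{align}
\lambda+\frac1{12}\sum_{i=1}^n\psi_i&=\frac1{144}W_5+\frac{13}{144}W_{1,1}\,,\label{H}\\
\lambda_P+\frac1{12}\sum_{i=1}^n\psi_i&=\frac{13}{144}W_5+\frac{25}{144}W_{1,1}\label{P}
\end{align}
hold on $X$, and on $\Mbar_{g,n}[\pb]$ for every regular $\pb$. They hold for an
arbitrary $\pb$ if $W_5$ and $W_{1,1}$ denote the restrictions of the classes from $X$.
\end{theorem}

\noindent{\bf Proof.} We write line bundles on the universal curve for their first
Chern classes. For such a bundle $L$, the Grothendieck--Riemann--Roch theorem gives
(\cite[\S5]{Mu}, \cite[Ch.~XIII]{ACG})
\[
c_1(R\pi_*L)=\tfrac12\,\pi_*\big(L\cdot(L-\omega)\big)
+\tfrac1{12}\big(\pi_*(\omega\cdot\omega)+\delta\big).
\]
The residue trivializes $K$ along $D$. So $K\cdot D=0$, which yields
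$\pi_*(K\cdot\omega)=\kappa_1$ and $\pi_*(\omega\cdot\omega)=\kappa_1-\psi$. Take
$L=\omega$ and $L=\omega\otimes K$, for which $R^1\pi_*L$ is trivial and zero,
respectively. We obtain Mumford's relations
\[
12\lambda+\psi=\kappa_1+\delta,\qquad \lambda_P=\lambda+\kappa_1 .
\]
By Corollary~\ref{kd},
\begin{align*}
144\lambda+12\psi&=12\kappa_1+12\delta=W_5+13\,W_{1,1}\,,\\
144\lambda_P+12\psi&=13\cdot12\kappa_1+12\delta=13\,W_5+25\,W_{1,1}\,.
\end{align*}
The last assertion follows by restriction from $X$. \QED

Eliminating $W_5$ gives the combinatorial Mumford relation of \cite{BK}.

\begin{corollary}
In the setting of Theorem~\ref{main},
$\ \lambda_P-13\lambda=\sum_{i=1}^n\psi_i-W_{1,1}$.
\end{corollary}

\begin{remark}\label{resonant}\rm
For exceptional $\pb$ the cycles cannot always be read off from the slice alone. Take
$g=0$ and $\pb=(1,1,1,1)$. The Klein four-group acts on each smooth curve, permuting
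the marked points, and it preserves $Q$ by uniqueness. The differential $Q$ has four
zeros in all, so a zero of order at least 3 would be fixed by the whole group. This
is impossible, and hence the slice contains no smooth curve with a vertex of valence
5 or more. The left side of (\ref{H}) has degree $1/3$, while the three boundary
points give only $13/48$.
\end{remark}

\subsection{Open problems}

\begin{enumerate}
\item The section $\Phi$ was not studied near the boundary divisors with an unmarked
component, which are contracted in $\Mbar_{g,n}[\pb]$. Can its behaviour there be
used to lift (\ref{kappa}) to $\Mbar_{g,n}$?
\item Can the higher Witten cycles be obtained in the same way from the higher
derivatives of $Q$ at its zeros?
\end{enumerate}

\end{document}
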